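\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[algoruled,linesnumbered,algo2e,vlined]{algorithm2e}
\SetArgSty{textrm}

\newcommand{\key}{\mathit{key}}
\newcommand{\Visit}{\textsf{Visit}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{All Runs in Linear Time and Polylogarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that all maximal repetitions (runs) of a read-only string of length $n$ can be reported in $O(n)$ time with polylogarithmic working space. The algorithm is deterministic and only compares characters, so it works over every ordered alphabet. The linear-time algorithms of Kolpakov and Kucherov (FOCS 1999), Bannai et al.\ (SICOMP 2017) and Ellert and Fischer (ICALP 2021) use $\Theta(n)$ words, while the constant-space algorithm of G\k{a}sieniec et al.\ (TCS 2005) takes $O(n\log n)$ time. More generally, we achieve $O(n+n\log n/s^{1/13})$ time with $O(s)$ words for every $s\ge1$. The main tool is a method for longest common extension queries that exhibits, in return for the time it spends, a proportional amount of text that is a copy of other text.
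\end{abstract}

\section{Introduction}

A \emph{run} is a fragment of a string that consists of at least two repeats of its smallest period and cannot be extended with that period. For instance, the runs of $\texttt{abaababaab}$ are the two occurrences of $\texttt{aa}$, the fragments $\texttt{ababa}$ and $\texttt{abaaba}$, and the whole string, which has period $5$. Every square and every higher power lies in a run, and so computing the runs is the standard way to find the repetitions in a string.

Kolpakov and Kucherov~\cite{KK} proved that a string of length $n$ has $O(n)$ runs, and found them in linear time from the Lempel--Ziv factorization. Bannai et al.~\cite{runs} used Lyndon words to show that there are fewer than $n$ runs. Their proof reduces the computation of runs to longest common extension (LCE) queries. This led to a sequence of algorithms for general ordered alphabets~\cite{Kos,GKRW,noncrossing}, and finally to the linear-time algorithm of Ellert and Fischer~\cite{EF}.

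All these algorithms keep tables with an entry for each position of the string. Smyth~\cite{Smyth} asked for methods that avoid such global structures, and Bannai et al.\ offered their algorithm as a step in this direction. The tables have a definite purpose. The total length of the runs can be $\Theta(n\log n)$, as it is in Fibonacci strings, so a linear-time algorithm cannot check the runs one by one. It has to reuse the results of earlier comparisons.

The closest earlier work is by G\k{a}sieniec, Kolpakov and Potapov~\cite{GKP}. They find all runs in $O(n\log n)$ time with constant space and, for alphabets of constant size, in $O(n)$ time with $o(n)$ space. Merkurev and Shur~\cite{MS} solve an approximate version of the problem by a randomized streaming algorithm. General small-space tools do not directly give linear time either: with $s=\Omega(\log^2 n)$ words, the deterministic locally consistent parsing of Kosolobov and Sivukhin~\cite{KS} takes $O(n\log_s n)$ time and needs an integer alphabet. We know of no earlier algorithm that reports all runs in linear time and polylogarithmic space, even for binary strings.

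\begin{theorem}\label{thm:main}
All runs of a read-only string of length $n$ over an ordered alphabet can be reported deterministically, each exactly once, in $O(n)$ time using $O(\log^{13}n)$ words of working space. More generally, for every $s\geq1$, they can be reported in $O(n+n\log n/s^{1/13})$ time using $O(s)$ words.
\end{theorem}

The proof has three parts.
\begin{description}
\item[LCE queries that reveal copies]
We answer a sequence of LCE queries in small space, and then return a set of blocks of the string, each with an earlier occurrence. Up to a small overhead, the time is proportional to the total length of these blocks. Recording verified equalities in a graph is an idea used in~\cite{GKRW,GK}. The new point here is that the cost is bounded by the copies found.

\item[Sublinear search within a range of lengths]
We reduce the search for all runs in a given range of lengths to a few LCE queries, in time sublinear in the length of the text. The sampling pattern is a difference cover~\cite{BK}, a device applied to squares in~\cite{EGG}, and we compare samples through their minimizers~\cite{SWA,Roberts}. Some long runs are too numerous to be treated individually. They form the \emph{pyramids} described by Charalampopoulos et al.~\cite{pyramids}, following Amir et al.~\cite{Amir}.

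\item[A recursion that never enters a copy]
We proceed from long runs to short ones, and stop searching in a block once it is known to be a copy. Each position therefore pays for LCE queries only a constant number of times. Kolpakov and Kucherov also obtain runs by copying, but from a stored table. We instead report all copies of a run at the moment when it is found. The pointers used for this resemble those of a block tree~\cite{blocktree}, of which we store only the part along one branch.
\end{description}

Section~\ref{sec:prelim} fixes the notation and lists the known results that we use. Sections~\ref{sec:lce}, \ref{sec:band} and~\ref{sec:all} contain the three parts in this order. Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}

Positions of a string start at $0$. We write $[i..j)$ for $\{i,\dots,j-1\}$, and use $[i..j]$ and $(i..j]$ similarly. The fragment of a string $u$ on an interval $I$ is $u[I]$. An integer $p\ge1$ is a \emph{period} of $u$ if $u[i]=u[i+p]$ whenever both positions exist. The lexicographic order is denoted by $\prec$.

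We use a word RAM with words of $\Theta(\log n)$ bits. The input is read-only, and the characters at any two positions can be compared in constant time. The output is a write-only stream. Space is measured in words and excludes the input and the output.

\begin{definition}[Runs]
A triple $(i,j,p)$ is a \emph{run} of $u$ if $p$ is the smallest period of $u[i..j)$, $j-i\ge 2p$, and neither $u[i-1..j)$ nor $u[i..j+1)$ is a fragment of $u$ with period $p$. Its \emph{length} is $j-i$. It is a \emph{$k$-run} if $p\le k$ and $j-i\ge2k$.
\end{definition}

We often identify a run with its interval. The periodicity lemma~\cite{FW} says that a string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. It has the following standard consequence.

\begin{lemma}\label{lem:kruns}
Two distinct $k$-runs share fewer than $2k$ positions, and fewer than $q$ positions if both have period $q$. A fragment of length at least $2k$ with a period at most $k$ lies in exactly one $k$-run, whose period is the smallest period of the fragment.
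\end{lemma}
\begin{proof}
If two runs of period $q$ share $q$ positions, their union has period $q$, so they coincide. If $k$-runs of periods $q$ and $q'$ share $2k$ positions, the common part has period $\gcd(q,q')$. It contains a full period of each run, so both runs have period $\gcd(q,q')$, and $q=q'$. For the last claim, extend the fragment with its smallest period as far as possible.
\end{proof}

\begin{theorem}[Runs Theorem~\cite{runs}]\label{thm:runs}
A string of length $n\ge1$ has fewer than $n$ runs.
\end{theorem}

\begin{theorem}[Runs in Linear Space~\cite{EF}]\label{thm:ef}
All runs of a string of length $n$ over an ordered alphabet can be computed in $O(n)$ time and space.
\end{theorem}

\begin{theorem}[Constant-Space Matching~\cite{Cro}]\label{thm:match}
Over an ordered alphabet, the occurrences of a pattern in a text, and the smallest period of a string, can be computed in linear time and constant space.
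\end{theorem}

A \emph{Lyndon word} is a non-empty string that is smaller than each of its non-empty proper suffixes. Every string has a unique factorization $f_1\cdots f_r$ into Lyndon words with $f_1\succeq\dots\succeq f_r$. The suffixes $f_t\cdots f_r$ decrease as $t$ grows (see~\cite[Section~4.1]{runs}), and Duval's algorithm~\cite{Duval} lists the factors in linear time and constant space.

\begin{lemma}\label{lem:least}
If $a+e+k-1\le|u|$, a position $z\in[a..a+e)$ that minimizes $u[z..z+k)$ can be found in $O(e+k)$ time and constant space.
\end{lemma}
\begin{proof}
Factorize $u[a..a+e+k-1)$ as above. A suffix that starts strictly inside $f_t$ is greater than $f_t\cdots f_r$, because $f_t$ is a Lyndon word. Hence, among the suffixes starting in $[a..a+e)$, the smallest starts where the factor covering $a+e-1$ starts. Truncating these suffixes to length $k$ keeps it minimal.
\end{proof}

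A \emph{forward LCE query} $(x,y)$, with $x\ne y$, asks for the length of the longest common prefix of $u[x..|u|)$ and $u[y..|u|)$. A \emph{backward} query asks for the length of the longest common suffix of $u[0..x)$ and $u[0..y)$.

\section{LCE Queries and Copied Blocks}\label{sec:lce}

\begin{definition}[Copy Set]
A \emph{$b$-copy set} of $u$ is a set $D$ of multiples of $b$, together with a \emph{shift} $d_v\in[1..v]$ for each $v\in D$, such that $v+2b\le |u|$ and
\[u[v..v+2b)=u[v-d_v..v-d_v+2b).\]
\end{definition}

\begin{theorem}\label{thm:lce}
Let $u$ be a read-only string of length $N$, let $b\ge1$, and let $K=\lceil N/b\rceil$. We can answer any sequence of $Q$ LCE queries online, and then return a $b$-copy set $D$ of $u$, in $O(K)$ space and total time
\[O\big(bQ+b|D|+(Q+1)K^4\big).\]
\end{theorem}

There is no term $N$ in this bound. Apart from the overhead that depends on $Q$, time is spent only when many copied blocks are returned.

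\subsection{A Forest of Equal Windows}

The \emph{window} at $z\in[0..N-5b]$ is $W(z)=u[z..z+5b)$. We maintain a graph $H$ on these positions, initially without edges. Edges are added in \emph{bundles}. The bundle with \emph{heads} $x$ and $y$ consists of the $b$ edges $\{x+\delta,y+\delta\}$, $\delta\in[0..b)$, and only its heads are stored. The invariants are:
\begin{enumerate}[(i)]
\item the endpoints of every edge have equal windows, and this window has no period at most $b$;
\item $H$ is a forest, without parallel edges.
\end{enumerate}
Equal windows at distance $d\le b$ have period $d$. So (i) implies that distinct vertices of a component are more than $b$ apart, and a component has at most $K$ vertices. By (ii) there are at most $K$ bundles. Thus the component of a given vertex can be listed in $O(K^2)$ time and $O(K)$ space.

\begin{lemma}\label{lem:slide}
Let $I$ be an interval of vertices, and let $\Delta$ consist either of one non-zero integer or of all negative integers. In $O(K^3)$ time and $O(K)$ space, we can find $z\in I$ and $d\in\Delta$ such that $z$ is connected to $z+d$, or decide that there are none.
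\end{lemma}
\begin{proof}
Consider the least such $z$ and a path from $z$ to $z+d$. If the path contains no head, each of its edges can be moved one position to the left within its bundle. This gives a path from $z-1$ to $z-1+d$, so $z=\min I$. It therefore suffices to inspect, one at a time, the components of $\min I$ and of the at most $2K$ heads.
\end{proof}

We also maintain a list $\mathcal L$, initially empty, of distinct $b$-runs of length at least $4b$. By Lemma~\ref{lem:kruns}, it has at most $K$ entries.

\subsection{Answering the Queries}

\begin{proof}[Proof of Theorem~\ref{thm:lce}]
We describe a forward query $(x,y)$. Backward queries are handled by the mirror image of the procedure, with the same $H$ and $\mathcal L$.

First compare up to $5b$ characters directly. If this does not answer the query, then $W(x)=W(y)$. We now repeatedly advance both $x$ and $y$ by the same amount, between $b$ and $2b$, so that $W(x)=W(y)$ remains true. Consecutive windows overlap, so no mismatch is skipped. If $\max(x,y)+7b>N$, we finish by direct comparison. Otherwise, let $X=[x+2b..x+6b)$ and $Y=[y+2b..y+6b)$, and apply the first of the following rules that fits.
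\begin{enumerate}
\item If each of $X$ and $Y$ lies in a run of $\mathcal L$, advance by $b$.
\item If $x+\delta$ and $y+\delta$ are connected in $H$ for some $\delta\in(b..2b]$, advance by $\delta$.
\item Compare $u[x+5b..x+7b)$ with $u[y+5b..y+7b)$. A mismatch answers the query. If there is none, do one of the following, and then advance by $b$.
  \begin{enumerate}[(a)]
  \item If $u[X]$ has a period at most $b$, consider $X$ and then $Y$. If the interval does not yet lie in a run of $\mathcal L$, extend it to a $b$-run by scanning, and add this run to $\mathcal L$.
  \item Otherwise, add the bundle of edges $\{x+\delta,y+\delta\}$, $\delta\in(b..2b]$.
  \end{enumerate}
\end{enumerate}

\emph{Correctness.} In Rule~1, the strings $u[X]$ and $u[Y]$ have periods $q,q'\le b$ and a common prefix of length $3b$. By the periodicity lemma, both have period $\gcd(q,q')$, so they are equal. Hence $W(x+b)=W(y+b)$. Rule~2 is justified by (i), and Rule~3 by the comparison it makes.

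Rule~3(b) preserves (i), since the windows that it joins have been found equal and contain $u[X]$. By (i) for the new graph, no component contains two of the vertices $x+\delta$, $\delta\in(b..2b]$. Hence no cycle contains two new edges. A cycle with exactly one new edge would mean that Rule~2 was applicable. Thus (ii) is preserved as well.

\emph{Time.} Let $E$ be the final number of edges of $H$, and $\Lambda$ the final total length of the runs in $\mathcal L$. A query makes at most $K$ advances, and a rule is selected in $O(K^3)$ time by Lemma~\ref{lem:slide}. The first and last comparisons of a query take $O(b)$ time. Rule~3(b) takes $O(b)$ time by Theorem~\ref{thm:match}, and adds $b$ edges. Rule~3(a) adds at least one run, because Rule~1 did not fit, and its work on characters is proportional to the length added. The queries therefore take $O(bQ+E+\Lambda+QK^4)$ time.

\emph{The copy set.} Put a multiple $v$ of $b$ into $D$ in either of two cases.
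\begin{itemize}
\item Some vertex $z\in(v-b..v]$ is connected to a vertex $z'<z$. The window at $z$ covers $[v..v+2b)$, so $d_v=z-z'$ is a valid shift.
\item The interval $[v-b..v+2b)$ lies in a run of $\mathcal L$. The period of this run is a valid shift.
\end{itemize}
By Lemma~\ref{lem:slide}, this takes $O(K^4)$ time.

Since $H$ is a forest, exactly $E$ vertices are not the smallest in their components. So the first case gives $|D|\ge E/b$. A run of length $\lambda\ge4b$ contains at least $\lfloor\lambda/b\rfloor-3\ge\lambda/(5b)$ of the intervals $[v-b..v+2b)$, and by Lemma~\ref{lem:kruns} no such interval lies in two runs of $\mathcal L$. So the second case gives $|D|\ge\Lambda/(5b)$. Hence $E+\Lambda\le6b|D|$, and the bound follows.
\end{proof}

\section{Runs in One Range of Lengths}\label{sec:band}

In this section, $F\ge16$ and $M\ge F^{60}$ are powers of two, and $u$ is a string of length $N$ with $M\le N\le2M$. A run is \emph{in range} if its length lies in $(M/F^2..M/F]$. We use the lengths
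\[
g=\frac{M}{4F^2},\qquad L=\frac{M}{F^7},\qquad \ell=\frac{M}{F^9},\qquad b=\frac{M}{F^{12}}.
\]
They are powers of two, with $5\ell\le L$ and $3L\le g$. Any computation of $O(F^{59})$ steps takes $O(M/F)$ time.

The \emph{arm} of a run $(i,j,p)$ is the interval $A=[i..j-p)$. We have $u[A]=u[A+p]$ and $A\cup(A+p)=[i..j)$. If the run is in range, then $|A|>2g$.

\begin{definition}[Types and Anchors]\label{def:anchor}
A run $(i,j,p)$ in range, with arm $A$, is \emph{flat} if $p\le\ell$. It is \emph{layered} if $p>\ell$ and the smallest period $q$ of $u[A]$ is at most $\ell$. Otherwise it is \emph{plain}. The \emph{anchor} of a flat or plain run is $i$. The anchor of a layered run is the first position $e$ such that $u[i..e]$ does not have period $q$.
\end{definition}

The anchor lies in $[i..j)$, and its distance from $i$ depends only on $\ell$ and the string $u[i..j)$. A \emph{group} is a non-empty set of runs with a common anchor whose triples form an arithmetic progression. A single run is a group. A group is stored in $O(1)$ words and listed in $O(1)$ time per run.

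\begin{theorem}\label{thm:band}
We can compute a partition of the runs of $u$ in range into $O(F^{11})$ groups, together with a $b$-copy set $D$ of $u$, in $O(M/F+b|D|)$ time and $O(F^{12})$ space.
\end{theorem}

We will find the groups in $O(M/F)$ time and $O(F^{11})$ space, plus $Q=O(F^{11})$ LCE queries. Theorem~\ref{thm:band} then follows from Theorem~\ref{thm:lce}, because $K\le2F^{12}$, $bQ=O(M/F)$ and $(Q+1)K^4=O(F^{59})$.

\subsection{Sampling and Flat Runs}

A \emph{segment} is an interval $[kg..kg+2L)$, where $k\ge0$ and $(k+1)g\le N$. A \emph{sample} is a multiple $y\geq0$ of $L$ with $y+L\le N$. Its \emph{core} is $[y+\ell..y+4\ell)$. There are $O(F^2)$ segments and $O(F^7)$ samples.

\begin{lemma}\label{lem:cover}
For every run in range, with period $p$ and arm $A$, there are a segment $S$ and a sample $y$ such that $[y-p..y-p+5\ell)\subseteq S\subseteq A$.
\end{lemma}
\begin{proof}
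Since $|A|>2g$, the arm contains an interval $[kg..(k+1)g)$. Take the segment at $kg$, and the multiple $y$ of $L$ with $y-p\in[kg..kg+L)$. It is a sample because $[y..y+L)\subseteq A+p$.
\end{proof}

We test the following intervals for a period at most $\ell$: all intervals $[k\ell..(k+2)\ell)$ that lie in a segment, and the first $2\ell$ positions of each core. When the test succeeds, two LCE queries extend the interval to an $\ell$-run. Let $\mathcal R_1$ and $\mathcal R_2$ be the sets of runs obtained from the segments and from the cores, respectively. Then $|\mathcal R_1|=O(F^4)$ and $|\mathcal R_2|=O(F^7)$, and the tests take $O(F^7\ell)=O(M/F^2)$ time.

Every $\ell$-run that shares at least $3\ell$ positions with a segment belongs to $\mathcal R_1$. In particular, $\mathcal R_1$ contains all $\ell$-runs longer than $2g$. The flat runs are thus the members of $\mathcal R_1$ that are in range.

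\subsection{Layered Runs}

Layered runs can be numerous: the string $(\texttt{ab})^k(\texttt{ba})^k$ has $k$ runs centered at its middle. The next lemma is a form of the pyramid structure of~\cite{Amir,pyramids}. We prove the version that we need.

\begin{lemma}\label{lem:layered}
Given $\mathcal R_1$, the layered runs can be partitioned into $O(F^8)$ groups in $O(M/F)$ time.
\end{lemma}
\begin{proof}
Let $(i,j,p)$ be layered, with arm $A$. By Lemma~\ref{lem:kruns}, $A$ and $A+p$ lie in unique $\ell$-runs $R=[a..e)$ and $R'=[a'..e')$ of the same period $q$. Both belong to $\mathcal R_1$. Neither contains $[i..j)$, because $q<p$. Hence $a\le i<a'$ and $e<j\le e'$, and $e$ is the anchor. As $a'\le i+p\le j-p\le e$, the overlap $o=e-a'$ satisfies $0\le o<q$.

Now fix any pair $R,R'\in\mathcal R_1$ with a common period $q$ and $0\le o=e-a'<q$. Extend $u[R]$ and $u[R']$ to $q$-periodic functions $f$ and $f'$ on the integers. Call $p$ \emph{aligned} if $f(z)=f'(z+p)$ for all $z$. Since $q$ is the smallest period, the aligned values, if any, form one residue class modulo $q$. We find it in $O(\ell)$ time by searching for $u[a..a+q)$ in $u[a'..a'+2q)$. For an aligned $p$, we have $u[z]=u[z+p]$ throughout
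\[I_p=R\cap(R'-p).\]
A layered run that gives rise to this pair has an aligned period $p$, and by maximality its arm is exactly $I_p$.

Conversely, suppose that $p>\ell$ is aligned, that $|I_p|\ge p$, and that the fragment on $I_p\cup(I_p+p)$ has its length in range and cannot be extended with period $p$. We claim that $p$ is its smallest period, so that it is a layered run. Otherwise, its smallest period $p'$ is a proper divisor of $p$, and $|I_p|\ge\max(p,2\ell)\ge p'+q$. Then $u[I_p]$, and hence the whole fragment, has period $\gcd(p',q)$. Lemma~\ref{lem:kruns} would give $R=R'$, which is false.

It remains to list these values of $p$. Let $p_0=\min(a'-a,\,e'-e)$. For an aligned $p$ with $\ell<p<p_0$, we have $I_p=[a'-p..e)$ and obtain the triple
\[(a'-p,\ e+p,\ p),\]
of length $2p+o$. It cannot be extended to the right, because $u[e]\ne f(e)=f'(e+p)=u[e+p]$. The left side is symmetric. Those of these triples that are in range form one group, if there are any. Any other value satisfies
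\[p_0\le p\le|I_p|\le\min(|R|,|R'|)=p_0+o<p_0+q.\]
At most one such $p$ is aligned, and we check it in constant time.

Each pair thus gives at most two groups. There are $O(F^8)$ pairs, and $F^8\ell=M/F$.
\end{proof}

\subsection{Plain Runs}

A \emph{witness} of a run with period $p$ and arm $A$ is a pair $(z,z+p)$ with $z\in A$. One forward and one backward LCE query recover the run from a witness.

\begin{lemma}\label{lem:witness}
Given $\mathcal R_1$ and $\mathcal R_2$, we can compute in $O(M/F)$ time a list of $O(F^{11})$ pairs of positions that contains a witness of every plain run.
\end{lemma}
\begin{proof}
Consider a plain run with period $p$ and arm $A$, and take $S$ and $y$ from Lemma~\ref{lem:cover}. We build the list in two parts, according to the core of $y$.

\emph{Cores with a period at most $\ell$.} The core lies in a run $R'\in\mathcal R_2$, and its translate by $-p$ lies in a run $R\in\mathcal R_1$ of the same period. Since our run is plain, $R$ does not contain $A$. So, on at least one side, the character that breaks the period of $R$ lies in $A$. As $u[A]=u[A+p]$, the period of $R'$ breaks on that side exactly $p$ positions later. Thus the two starting positions, or the two ending positions, of $R$ and $R'$ form a witness. We list both pairs for every element of $\mathcal R_1\times\mathcal R_2$, which gives $O(F^{11})$ pairs.

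\emph{Cores with no period at most $\ell$.} Let $\key(z)=u[z..z+4\ell)$. For each sample $y$ with such a core, we compute two objects in $O(\ell)$ time.

The first is a position $z_y\in[y..y+\ell)$ with the least key, found by Lemma~\ref{lem:least}. This key $\kappa_y$ covers the core, so it has no period at most $\ell$.

The second is a \emph{probe}: a fragment $u[c_y..c_y+2b]$ of the core with no period at most $b$. If the first $2b$ characters of the core have no such period, let $c_y=y+\ell$. Otherwise, follow their smallest period $q$ up to the first position $e$ with $u[e]\ne u[e-q]$, which lies in the core, and let $c_y=e-2b$. If this probe had a period $q'\le b$, its first $2b$ characters would have period $\gcd(q,q')$, giving $u[e]=u[e-q']=u[e-q]$.

Cut each segment into $2F^5$ \emph{slots} of length $b$. The \emph{value} of a slot is the least key at its positions. We compute all $O(F^7)$ values by Lemma~\ref{lem:least}, and sort them together with the keys $\kappa_y$. This takes $O(F^7\ell\log F)=O(M/F)$ time, after which any two of these strings can be compared by their ranks.

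Call a slot \emph{low} for $y$ if its value is strictly smaller than $\kappa_y$. Call it \emph{promising} for $y$ if
\begin{itemize}
\item its value equals $\kappa_y$, or
\item it is low, and within its segment it is immediately preceded or immediately followed by $F^3/4$ slots that are not low.
\end{itemize}
Occurrences of $\kappa_y$ are more than $\ell$ apart, so a segment has at most $2L/\ell=2F^2$ slots of the first kind. It has at most $2\cdot 2F^5/(F^3/4)=16F^2$ slots of the second kind. Altogether there are $O(F^7\cdot F^2\cdot F^2)=O(F^{11})$ pairs of a sample and a slot promising for it. Scanning the slots once per sample finds them in $O(F^{14})$ time.

We claim that, for our run, the slot containing $z_y-p$ is promising for $y$. The keys on $[y-p..y-p+\ell)$ equal those on $[y..y+\ell)$. So this slot has value at most $\kappa_y$, and no slot contained in $[y-p..y-p+\ell)$ is low. That interval contains at least $\ell/b-1=F^3-1$ consecutive slots. At least $(F^3-2)/2\ge F^3/4$ of them lie immediately on one side of our slot, which proves the claim.

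For each sample $y$ and each slot $[v..v+b)$ promising for it, we search for an occurrence of the probe that starts in $[v..v+b)+(c_y-z_y)$. By Theorem~\ref{thm:match}, this takes $O(b)$ time. There is at most one such occurrence $c$, since the probe has no period at most $b$. If it exists, we list $(c,c_y)$. For the slot in the claim, we obtain the witness $(c_y-p,c_y)$. All searches together take $O(F^{11}b)=O(M/F)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
It remains to extract the plain runs. For each listed pair $(z,z')$ with $z<z'$, let $p=z'-z$. Two LCE queries give the maximal interval $[i..j)\supseteq[z..z')$ with period $p$. Keep the triple $(i,j,p)$ if $j-i\ge2p$, its length is in range, and $[i..j-p)$ lies in no run of $\mathcal R_1$. Since $j-p-i>2g$, the last condition says that $u[i..j-p)$ has no period at most $\ell$. For each $(i,j)$, retain only one kept triple, with the least $p$.

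Every plain run is retained, by Lemma~\ref{lem:witness}. Conversely, let $(i,j,p)$ be retained, and let $p'$ be the smallest period of $u[i..j)$. Then $p'$ divides $p$, so $(i,j,p')$ is a run. Its arm contains $[i..j-p)$, so it is plain and was kept. Hence $p=p'$. This selection takes $O(F^{22})$ time.

Each flat or plain run forms its own group. In total we have used $O(F^{11})$ LCE queries, $O(M/F)$ further time and $O(F^{11})$ further space, as required.
\end{proof}

\section{Computing All Runs}\label{sec:all}

Let $w$ be the input, of length $n\ge2$. We extend it to all integer positions by new, pairwise distinct characters, ordered by position and smaller than the characters of $w$. Comparisons still take constant time, and the runs do not change.

Let $F\ge16$ be a power of two with $F=O(\log n)$, and let $\hat n$ be the power of two in $[n..2n)$. Define $M_t=\hat nF^{1-t}$. The \emph{levels} are the integers $t\ge0$ with $M_t\ge F^{60}$, and there are $O(\log n)$ of them. A run has \emph{level} $t$ if its length lies in $(M_t/F^2..M_t/F]$. These ranges are consecutive. Hence there is an integer $\tau\le\min(\hat n,F^{59})$ such that the runs with no level are exactly those of length at most $\tau$. We call them \emph{short}.

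\subsection{Cells}

Fix a level $t$, and write $M=M_t$ and $m=M/F$. Anchors of level-$t$ runs are defined by Definition~\ref{def:anchor} with this $M$. The \emph{handle} of such a run is its anchor minus $m$. All handles lie in $J=[-\hat n..\hat n)$.

A run with handle $x$, together with its two neighboring positions, lies in $[x..x+2m]$. Since the offset of the anchor depends only on the content of the run, we obtain the following.

\begin{lemma}\label{lem:local}
If $w[x..x+2m]=w[y..y+2m]$, then translation by $y-x$ is a bijection from the level-$t$ runs with handle $x$ to those with handle $y$.
\end{lemma}

A \emph{cell} of level $t$ is an interval $C=[a..a+M)$ that meets $J$, where $a$ is a multiple of $M$. To \emph{process} $C$, we apply Theorem~\ref{thm:band} to $u=w[a..a+M+2m)$ and keep the groups whose handle lies in $C$. Runs with such handles have both neighboring positions inside $u$. So these groups partition the level-$t$ runs of $w$ with handles in $C$.

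Cut $C$ into $F^{12}$ \emph{blocks} of length $b=M_{t+12}$. The block starting at $a+v$ is \emph{copied} if $v$ belongs to the copy set $D$ returned, and is \emph{original} otherwise. At most $2m/b$ elements of $D$ lie beyond the cell. Thus processing $C$ takes time
\begin{equation}\label{eq:cell}
O\big(|C|/F+\text{total length of the copied blocks of }C\big).
\end{equation}

The shifts define a forest on $C$: a position $x$ in the copied block at $a+v$ has parent $x-d_v\in C$. The roots are the positions in original blocks. Let $\varphi_C(x)$ be the root of the tree containing $x$. By the definition of a copy set,
\begin{equation}\label{eq:root}
w[x..x+b]=w[\varphi_C(x)..\varphi_C(x)+b].
\end{equation}
Each new character occurs only once, so all edges of the forest lie within $[0..n)$.

The forest is represented by the table of shifts, in $O(F^{12})$ words. A position has at most one child in each block. Its parent, first child and next sibling can therefore be found by one scan of the table. Hence, for a root $x$, we can enumerate $\varphi_C^{-1}(x)$ in $O(F^{12})$ time per element with $O(1)$ extra words.

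\subsection{Passes}

A \emph{pass} treats a sequence $r,r+12,r+24,\dots$ of at most $F$ levels. It calls $\Visit$ (Algorithm~\ref{algo:visit}) on every cell of level $r$.

To specify what is reported, define maps $\Phi_k\colon J\to J$ for the levels $r+12k$ of the pass by
\[\Phi_0(y)=y,\qquad \Phi_{k+1}(y)=\varphi_C(\Phi_k(y)),\]
where $C$ is the cell of level $r+12k$ containing $\Phi_k(y)$. By induction, this cell is visited, since $\varphi_C$ maps into original blocks. So the maps are well defined. They are never stored.

\begin{algorithm2e}[h]
\caption{$\Visit(C)$, for a cell $C$ of level $t=r+12k$.}\label{algo:visit}
process $C$, and keep its table of shifts until the call returns\;
\ForEach{group of $C$, with handle $x$}{
  \ForEach{$y$ with $\Phi_k(y)=x$}{
    report the runs of the group, translated by $y-x$\;
  }
}
\If{level $t+12$ belongs to the pass}{
  \ForEach{original block $C'$ of $C$ that meets $J$}{$\Visit(C')$\;}
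}
\end{algorithm2e}

\begin{lemma}\label{lem:pass}
A pass reports exactly the runs of its levels, each once. It uses $O(F^{13})$ space, and $O(n)$ time plus $O(1)$ time per reported run.
\end{lemma}
\begin{proof}
\emph{Correctness.} Let $t=r+12k$ be a level of the pass, let $y\in J$, and let $x=\Phi_k(y)$. The $k$ maps that lead from $y$ to $x$ have block lengths at least $M_t$. By~\eqref{eq:root}, $w[y..y+M_t]=w[x..x+M_t]$. By Lemma~\ref{lem:local}, the level-$t$ runs with handle $y$ are exactly the translates of those with handle $x$. They are reported once, in the visit to the level-$t$ cell containing $x$.

\emph{Processing the cells.} Level $0$ has two cells, each of length $\hat nF$. At any other level, the cells partition $J$. Since the pass has at most $F$ levels,
\begin{equation}\label{eq:sum}
\sum_C |C|/F\le 4\hat n,
\end{equation}
where the sum is over all cells of these levels, visited or not. The recursion never enters a copied block. So the copied blocks of all visited cells are pairwise disjoint subsets of $[0..n)$. By~\eqref{eq:cell} and~\eqref{eq:sum}, all processing takes $O(n)$ time.

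\emph{Reporting.} Let $C_0\supset\dots\supset C_k=C$ be the cells on the recursion stack. We find the positions $y$ with $\Phi_k(y)=x$ by nested loops: enumerate $\varphi_{C_{k-1}}^{-1}(x)$, for each of its elements enumerate the preimage under $\varphi_{C_{k-2}}$, and so on. Each $C_{h+1}$ is an original block of $C_h$, so each of these preimages is non-empty. The loops therefore take $O((k+1)F^{12})=O(F^{13})$ amortized time per position $y$.

Every such $y$ is the handle of a level-$t$ run. By Theorem~\ref{thm:band}, any cell of level $t$, whether visited or not, contains $O(F^{11})$ handles. Each of them is enumerated for $O(F^{11})$ groups. The loops thus cost $O(F^{35})=O(M_t/F)$ per cell of level $t$, which is $O(n)$ in total by~\eqref{eq:sum}. Listing a translated group takes $O(1)$ time per run.

\emph{Space.} The stack holds at most $F$ cells, each with $O(F^{12})$ words.
\end{proof}

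\subsection{Short Runs and the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Split the levels by their residue modulo $12$, and cut each class into sequences of at most $F$ consecutive members. This gives $O(1+\log n/F)$ passes. By Lemma~\ref{lem:pass} and Theorem~\ref{thm:runs}, they report all runs that are not short in $O(n+n\log n/F)$ time and $O(F^{13})$ space.

For the short runs, consider each multiple $a$ of $\tau$ in $[0..n)$. Apply a linear-time algorithm for runs to $w[a-1..a+2\tau)$, and report the runs of length at most $\tau$ that start in $[a..a+\tau)$. Their neighboring positions lie in the fragment, so each short run of $w$ is reported once, and nothing else is reported. This takes $O(n)$ time.

With $F=\Theta(\log n)$ and Theorem~\ref{thm:ef} for the fragments, we obtain an algorithm $\mathcal A$ that takes $O(n)$ time and $O(\log^{59}n)$ space. Now let $F$ be arbitrary again, and use $\mathcal A$ for the fragments. They have length $O(F^{59})$, so $\mathcal A$ needs only $O(\log^{59}F)=O(F^{13})$ space on them. The whole computation then takes $O(n+n\log n/F)$ time and $O(F^{13})$ space. Choosing $F=\Theta(\min(s^{1/13},\log n))$ completes the proof.
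\end{proof}

\begin{corollary}
In $O(n)$ time and $O(\log^{13}n)$ space, we can count the occurrences of squares in $w$, and find a longest square and a run of maximum exponent $(j-i)/p$ if $w$ is not square-free. All $\mathit{occ}$ occurrences of squares can be listed in $O(n+\mathit{occ})$ time in the same space.
\end{corollary}
\begin{proof}
An occurrence of a square of length $2h$ lies in exactly one run whose period divides $h$. A run $(i,j,p)$ contains $j-i-2kp+1$ occurrences of squares of length $2kp$, for each $1\le k\le (j-i)/(2p)$. Their total number and their maximum length are computed in constant time when the run is reported, and they can be listed in constant time each.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Runs can be computed in linear time without any table indexed by the positions of the string. A long comparison shows that part of the string is a copy, and the search for shorter runs can then omit that part.

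The result is theoretical: the thresholds are large, we have not tried to minimize the exponent $13$, and the runs are not reported in sorted order. The order on the alphabet cannot be dropped, since $\Omega(n\log n)$ equality tests are needed even to detect a square~\cite{ML}. We do not know whether all runs can be reported in linear time with a constant number of words. Our methods also leave open the combinatorial question at the end of~\cite{runs}, namely the exact asymptotic maximum number of runs per character.

\end{document}
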